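# Dissecting reflection groups are Coxeter groups: a short metric proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A discrete isometry group of a complete connected Riemannian manifold that is generated by dissecting reflections is a Coxeter group, and it acts simply transitively on its chambers. We deduce both facts from one inequality: the distance to a suitable point does not decrease along a shortest word. Applied to all generators, the inequality identifies a chamber with the orbit space. Applied to two generators, it removes the highest point of any relation, which gives the Coxeter presentation. The proof uses no theorem about Coxeter groups and no transversality.

## 1. The theorem and earlier proofs

Let $M$ be a complete connected Riemannian manifold with distance $d$. A *reflection* is an isometry $r$ whose differential at some fixed point is a hyperplane reflection. In particular $r^2=1$. It is *dissecting* if the complement of its fixed set $M^r$ is disconnected. The codimension-one components of $M^r$ are its *reflection hypersurfaces*.

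Let $G\subset\operatorname{Isom}(M)$ be discrete. A *chamber* $C$ is the closure of a component of the complement of all reflection hypersurfaces of reflections in $G$. A reflection $s\in G$ is a *wall reflection* of $C$ if $C$ contains a nonempty open subset of a reflection hypersurface of $s$.

**Theorem.** *Suppose that $G$ is generated by dissecting reflections. Let $C$ be a chamber and $S$ its set of wall reflections. Write $m(s,t)$ for the order of $st$, and put $S_x=\{s\in S: sx=x\}$.*

1. *$(G,S)$ is a Coxeter system:*
$$G=\langle\, S\mid (st)^{m(s,t)}=1\ \text{ for all } s,t\in S \text{ with } m(s,t)<\infty\,\rangle .$$
2. *$G$ acts simply transitively on the chambers.*
3. *The projection $C\to M/G$ is a bijective isometry, and $C$ is the Dirichlet domain of each of its interior points. The stabilizer of $x\in C$ is $G_x=\langle S_x\rangle$.*
4. *$C$ is a manifold with corners with totally geodesic faces. Wherever walls of distinct $s,t\in S$ meet, their angle is $\pi/m(s,t)$.*
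5. *$M$ is equivariantly isometric to $(G\times C)/\!\sim$, where $(g,x)\sim(g',x')$ means $x=x'$ and $g^{-1}g'\in\langle S_x\rangle$.*

The set $S$ may be infinite, $M/G$ may be noncompact, and $M$ need not be simply connected.

Parts 1 and 2 are the main theorem of Alekseevsky, Kriegl, Losik and Michor [1, Theorem 3.5]. Parts 3–5 are the accompanying statements announced in their abstract. Their separate results on fundamental groups, on realizing abstract chambers, and on orbifolds are not treated here.

### Earlier proofs

The theorem generalizes Coxeter's theorem for Euclidean space. Topological and smooth versions are due to Straume [11], Davis [4, Theorem 4.1] and Gutkin [7]. Hosaka [8] treats cocompact reflection groups of geodesic spaces. The construction in part 5 is Vinberg's [12]. Davis's treatment, also in [5, Theorem 10.1.5], remains the standard reference; see for example [3].

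The simplest complete proof I know is the one behind [1] and [4]. It has four stages.

- Paths in general position show that $S$ generates $G$.
- The half-spaces give the exchange condition.
- A combinatorial theorem converts the exchange condition into the Coxeter presentation. One can use the Matsumoto–Tits comparison of reduced words [2, IV.1], or Steinberg's rewriting of relations [9, §1.9].
- A further argument gives the fundamental domain and the stabilizers.

The proof in [1] imports the middle two stages from [2, IV.1.7]. Gorelik, Hinich and Serganova [6] prove Matsumoto's theorem without the exchange condition. They assume a linear realization by roots, which is not given here.

### What is new

The contribution is the proof. One inequality, Lemma 3, replaces the last three stages. Both the fundamental domain and the presentation follow directly from it. We never compare two reduced words, and we never need to know whether a dihedral subgroup is finite. A nearest-point argument replaces the first stage.

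The individual devices are classical. Reflecting part of a geodesic appears in [1, §2]. Minimizing distance over an orbit, cancelling two crossings of one mirror, and Tits's reduction to dihedral cosets appear in [2, IV–V]. Removing peaks is the idea behind Whitehead's peak reduction and Newman's lemma [10]. For finite linear groups, Lemma 3 is the familiar monotonicity of $\langle y,gx\rangle$ along reduced words. I have not seen the theorem derived from that inequality.

## 2. The metric argument

A *segment* is a shortest path parametrized by arc length. We use three standard facts.

- **(F1)** Closed balls are compact, and any two points are joined by a segment.
- **(F2)** Two segments of equal length that agree on an initial or final interval of positive length coincide.
- **(F3)** For each $x$ and $\rho$, only finitely many $g\in G$ satisfy $d(x,gx)\le\rho$.

The first is Hopf–Rinow, and the second is uniqueness of geodesics. For the third, the isometries with $d(x,gx)\le\rho$ form a compact set by Arzelà–Ascoli, and $G$ is closed and discrete.

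By (F3), the fixed sets $M^g$ form a locally finite family. For $g\ne1$ they are nowhere dense: if $g$ fixes a neighbourhood of $x$ pointwise, then by (F2) it fixes every segment from $x$. So the points with trivial stabilizer are dense.

Let $R$ be the set of dissecting reflections in $G$. Call their fixed sets *mirrors*. The union $Z$ of the mirrors is closed, nowhere dense and $G$-invariant. In this section we define chambers and wall reflections using mirrors. Section 3 checks that these definitions agree with those of Section 1.

### The two sides of a mirror

**Lemma 1.** *Let $r\in R$.*

*(a) If $x\notin M^r$ and a segment from $x$ to $y$ meets $M^r$ before $y$, then $d(x,ry)<d(x,y)$.*

*(b) The set $M\setminus M^r$ has exactly two components, its sides, and $r$ swaps them. If $x$ and $y$ lie on the same side, then $d(x,y)<d(x,ry)$.*

*Proof.* (a) Reflect the part of the segment before the meeting point. This gives a path of the same length from $rx\neq x$ to $y$, with the same final part. By (F2) it is not a segment. So $d(x,ry)=d(rx,y)<d(x,y)$.

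(b) Let $x,y\notin M^r$. If $y$ and $ry$ both lay outside the component of $x$, then (a) would give $d(x,ry)<d(x,y)<d(x,ry)$. So every component contains $y$ or $ry$. There are at least two components, so there are exactly two, and $r$ swaps them. For the inequality, apply (a) to $x$ and $ry$. ∎

Fix a component $U$ of $M\setminus Z$ and a point $o\in U$. Let $H_r$ be the union of $M^r$ and its side containing $U$. Since $d(y,x)=d(y,rx)$ when $x$ or $y$ lies on $M^r$, Lemma 1(b) gives

$$H_r=\{y: d(y,o)\le d(y,ro)\},\qquad d(y,x)\le d(y,rx)\quad\text{for } x,y\in H_r. \tag{A}$$

Put $C=\bigcap_{r\in R}H_r$. By Lemma 1(a), a segment from $o$ to $y\in C$ meets $Z$ at most at $y$. Hence $C=\overline U$ and $C\setminus Z=U$.

Let $S$ be the set of $s\in R$ such that some point $p\in C$ is fixed by $s$ and by no other element of $R$. A segment from $o$ to such a point $p$, together with its image under $s$, joins $o$ to $so$ and meets $Z$ only at $p$. So $M^s$ is the only mirror separating $o$ from $so$.

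For a word $s_1\cdots s_k$ in $S$, write

$$g_0=1,\qquad g_i=s_1\cdots s_i,\qquad r_i=g_{i-1}s_ig_{i-1}^{-1}.$$

Then $g_i=r_ig_{i-1}$. We call $g_0,\dots,g_k$ the *path* of the word. Translating the last observation by $g_{i-1}$ gives:

$$M^{r_i}\text{ is the only mirror separating } g_{i-1}U \text{ from } g_iU. \tag{B}$$

### Generation

**Lemma 2.** *If $y\notin C$, then $d(o,sy)<d(o,y)$ for some $s\in S$. Consequently, every orbit meets $C$, and $S$ generates $G$.*

*Proof.* We may assume $Z\ne\emptyset$, since otherwise $G$ is trivial. Let $x\in U$ have trivial stabilizer, and let $c$ be a segment from $x$ to a nearest point $p$ of $Z$. Then $p\in\overline U=C$.

Let $r\in R$ fix $p$. A segment from $x$ to $rx$ meets $M^r$ at some point $q$, so
$$d(x,rx)=2d(x,q)\ge 2d(x,p).$$
Thus $c$, followed by the reverse of $rc$, is a segment. By (F2), its endpoint $rx$ does not depend on $r$. Since $G_x=1$, the reflection $r$ is unique, and so $r\in S$.

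Therefore $d(x,Z)=d(x,Z_S)$, where $Z_S$ is the closed set $\bigcup_{s\in S}M^s$. By continuity this equality holds for all $x\in C$, so $C\cap Z\subset Z_S$. A segment from $o$ to $y\notin C$ first leaves $U$ at a point of $C\cap Z$. Lemma 1(a) now gives the first claim.

By (F3), every $\langle S\rangle$-orbit has a point nearest to $o$. By the first claim, that point lies in $C$. In particular, for $r\in R$ we have $ro\in gU$ for some $g=s_1\cdots s_k\in\langle S\rangle$. Then $M^r$ separates $U$ from $gU$, so (B) shows that $r$ is one of the $r_i$. Hence $R\subset\langle S\rangle$, and $G=\langle S\rangle$. ∎

### The inequality

**Lemma 3.** *Let $T\subset S$ and $x\in C$. Suppose $y\in H_r$ for all $r\in R\cap\langle T\rangle$. If $s_1\cdots s_k$ is a shortest word in $T$ representing $g\in\langle T\rangle$, then*

$$d(y,x)\le d(y,g_1x)\le\dots\le d(y,g_kx)=d(y,gx).$$

*Proof.* The $r_i$ are distinct. Indeed, if $r_i=r_j$ with $i<j$, then $g_j=r_ig_{j-1}=g_{i-1}s_{i+1}\cdots s_{j-1}$, which shortens the word. By (B), $g_{i-1}U$ therefore lies on the same side of $M^{r_i}$ as $U$. So both $g_{i-1}x$ and $y$ lie in $H_{r_i}$. Now (A) gives $d(y,g_{i-1}x)\le d(y,r_ig_{i-1}x)=d(y,g_ix)$. ∎

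### All generators: proof of parts 2 and 3

Take $T=S$ and $x,y\in C$ in Lemma 3. This gives

$$d(y,x)\le d(y,gx)\qquad\text{for all } g\in G. \tag{C}$$

If $y=gx$, every distance in the lemma is zero. Then $x=y$ and each $s_i$ fixes $x$. Thus every orbit meets $C$ exactly once, and $G_x=\langle S_x\rangle$.

Since every orbit meets $C$, the group is transitive on the components of $M\setminus Z$. If $gC=C$, then $go\in C$, so $g\in\langle S_o\rangle=\{1\}$. This proves part 2.

By (C), the quotient distance $\min_g d(y,gx)$ equals $d(y,x)$ on $C$. So $C\to M/G$ is an isometry. The induced retraction $M\to C$ is 1-Lipschitz, so $d$ restricted to $C$ is also the intrinsic metric of $C$. Finally, (A) and (C) give
$$C=\{y: d(y,o)\le d(y,go)\text{ for all }g\in G\}.$$
This is the Dirichlet domain of $o$, which was an arbitrary point of $U$. ∎

### Two generators: proof of part 1

Let $W$ be the abstract group with the presentation in part 1. By Lemma 2 it maps onto $G$. We must show that a word trivial in $G$ is trivial in $W$.

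This holds for words in two letters $s,t$. After cancelling squares, such a word alternates. If its length is odd, it is conjugate to $s$ or $t$, so it is nontrivial in $G$. If its length is even, it is a power of $st$, which is trivial in $W$ whenever it is trivial in $G$.

Define the *height* of $g\in G$ by $h(g)=d(o,go)$. By (F3), every nonempty set of heights has a least element. By Lemma 1(b), neighbours $g$ and $gs=(gsg^{-1})g$ have different heights.

Suppose some word is trivial in $G$ but not in $W$. Its path is a loop $1=g_0,\dots,g_k=1$. Choose the word so that the maximum height on the loop is least and, subject to this, is attained least often. Let $g=g_i$ be a highest vertex. Since $h(g_1)>0=h(1)$, we have $0<i<k$. Put $s=s_i$, $t=s_{i+1}$ and $T=\{s,t\}$. The adjacent vertices $gs$ and $gt$ are strictly lower than $g$.

Let $a$ be a lowest element of the coset $g\langle T\rangle$, and put $y=a^{-1}o$. The function
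$$u\longmapsto h(au)=d(y,uo),\qquad u\in\langle T\rangle,$$
is least at $u=1$. By (A), $y\in H_r$ for all $r\in R\cap\langle T\rangle$. So Lemma 3, with $x=o$, gives paths in the letters $s,t$ from $a$ to $gs$ and from $a$ to $gt$ along which the height never decreases.

Replace the piece $gs,\,g,\,gt$ of the loop by the detour
$$gs\ \searrow\ a\ \nearrow\ gt.$$
This replaces the subword $st$ by a word in $s,t$ with the same value in $G$, and hence the same value in $W$. Every vertex of the detour is lower than $g$. This contradicts the choice of the word. ∎

## 3. The definitions agree

We use normal coordinates on a small ball about a point $q$. There the finite group $G_q$ acts faithfully by orthogonal maps, and no other element of $G$ has a fixed point.

*Mirrors are hypersurfaces.* If $r\in R$ fixes $q$, the ball is $r$-invariant, so it meets both sides of $M^r$. The subspace fixed by $r$ therefore disconnects the ball, so it is a hyperplane. This also shows that $U$ is the interior of $C$.

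*Every reflection in $G$ is dissecting.* Let $r\in G$ be any reflection, and let $N$ be a nonempty open subset of one of its reflection hypersurfaces. In normal coordinates at $q\in N$, the set $N$ is locally a hyperplane. Only $1$ and $r$ fix this hyperplane pointwise, and finitely many proper subspaces cannot cover an open piece of it. So some $p\in N$ has $G_p=\{1,r\}$. Choose $g$ with $gp\in C$. Then
$$\{1,grg^{-1}\}=G_{gp}=\langle S_{gp}\rangle .$$
Hence $grg^{-1}\in S$ and $r\in R$. Thus $Z$ is the union of all reflection hypersurfaces, and the two notions of chamber agree.

*$S$ is the set of wall reflections.* If $N\subset C$ above, we can take $g=1$, so $r\in S$. Conversely, let $s\in S$, and let $p\in C$ lie on $M^s$ and on no other mirror. By local finiteness, $C$ coincides with $H_s$ near $p$. So $C$ contains a neighbourhood of $p$ in $M^s$.

This completes the proof of parts 1–3 as stated, and in particular of [1, Theorem 3.5].

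## 4. Corners and reconstruction

The remaining arguments are the usual local ones, included for completeness.

**Proof of part 4.** Lemma 2 and (A) give $C=\bigcap_{s\in S}H_s$. So in a small normal ball $B$ about $x\in C$, the chamber is defined by
$$\langle v,n_s\rangle\ge0\qquad(s\in S_x),$$
where $n_s$ is the inward unit normal of $M^s$ at $x$. Fix $v_0\in U\cap B$.

Let $s,t\in S_x$ be distinct, and put $m=m(s,t)$. The group $\langle s,t\rangle\subset G_x$ acts on the plane spanned by $n_s,n_t$ as the dihedral group of order $2m$. Its reflection lines cut the plane into sectors of angle $\pi/m$. Consider the sector containing the projection of $v_0$. By (B), only the line of $s$ separates this sector from its image under $s$. So that line bounds the sector, and likewise the line of $t$ does. The two walls therefore meet at angle $\pi/m$, and
$$\langle n_s,n_t\rangle=-\cos(\pi/m)\le0.$$

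The vectors $n_s$, $s\in S_x$, are linearly independent. To see this, write a linear relation as $u=\sum a_sn_s=\sum b_tn_t$, with disjoint index sets and positive coefficients. Then $|u|^2=\sum a_sb_t\langle n_s,n_t\rangle\le0$, so $u=0$. Pairing with $v_0$ shows that both sums are empty.

Hence the normal charts make $C$ a manifold with corners. Each open face is locally an open subset of the fixed set of a group of isometries, so the faces are totally geodesic. ∎

**Proof of part 5.** By part 3, the map $\Phi[g,x]=gx$ is a continuous equivariant bijection $(G\times C)/\!\sim\ \to M$.

If $x\in C$ and $d(o,gx)\le\rho$, then (C) gives $d(o,x)\le\rho$, so $d(o,go)\le2\rho$. By (F3), the closed sets $gC$ form a locally finite family. Thus $\Phi$ is a closed map, and hence a homeomorphism.

The glued space has the following charts, built from the data on $C$ as in [1, §4.5]. The group $\langle S_x\rangle$ acts on $T_xC$ through the reflections in the tangent hyperplanes of the walls. The chart at $[g,x]$ is
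$$w\cdot v\longmapsto[gw,\exp_xv],$$
for $w\in\langle S_x\rangle$ and small $v$ in the tangent cone of $C$. Its composite with $\Phi$ is $g\circ\exp_x$, a normal chart of $M$. So $\Phi$ is a diffeomorphism. It preserves the Riemannian metric on each copy of $C$, so it is an isometry. ∎

**Remark.** Section 2 uses only (F1)–(F3) and the fact that elements of $R$ are isometric involutions whose fixed sets disconnect $M$. So its conclusions, with the definitions used there, hold in every proper geodesic metric space with non-branching segments, for every properly acting isometry group generated by such involutions.
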